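\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\op}{\mathrm{op}}
\newcommand{\wn}[1]{\|#1\|_{\Gamma}}
\begin{document}

\noindent{\bf Sharp Limits on Detecting Multifractality in a Stock Exchange Index}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}

We determine how much multifractality can stay hidden in $n$ returns of an index that looks like a fractional Brownian motion. Let $\Delta=h(0)-h(2)$ be the spread of the generalized Hurst exponent. For log-stable cascades with L\'evy index $1<\alpha<2$, and for other cascades with downward jumps, the best limiting power of any test of level $p$ is exactly $1-(1-p)\exp(-n\Delta/\log n)$. One explicit test attains it. For log-normal cascades the detection threshold is $\Delta\asymp1/n$. The results hold for every Hurst exponent $0<H<1$, which need not be known.

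\bigskip
\noindent{\bf Introduction:}

Scaling analysis is widely used to choose between models of financial time series. Razdan [1] applied it to 245 daily values of the Bombay Stock Exchange (BSE) Index from the year 2000. He obtained a Hurst exponent of $0.915$ and a structure function exponent $\eta(q)$ linear in $q$, and concluded that the index is a monofractal, described by fractional Brownian motion (fbm). He also cautioned that a longer record might show multifractal features.

A straight line through the estimates of $\eta(q)$ does not tell us how much curvature has been excluded, or how much a better method could have excluded. Structure functions at fixed lags have sampling errors of order $n^{-1/2}$ or more, and one might guess that this is the limit of resolution. In this paper we will show that the true limit is $(\log n)/n$ or $1/n$, according to the type of cascade. We will give tests that reach these limits and prove that no analysis of the same data can go below them. The work is theoretical and no market data are analysed.

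\bigskip
\noindent{\bf Stock Market Returns: Earlier tests of multifractality}

Mandelbrot, Fisher and Calvet [2] modelled prices by an fbm that runs on a multifractal clock. Stationary clocks with exact scaling were constructed in [3--5], and log-stable scaling has been fitted to financial data [6]. However, short monofractal records can look multifractal [7,8]. This has led to bootstrap, Monte Carlo and surrogate tests [9--11], whose power is assessed by simulation.

On the mathematical side, Duvernet, Robert and Rosenbaum [12] gave consistent tests between It\^o semimartingales and multifractal random walks. Lude\~na and Soulier [13] proved limit theorems for estimators of the scaling function. Expansions for small intermittency were developed in [14] and recently used to test multifractal against rough volatility [15]. These are the closest results known to us. They concern particular statistics, and we know of no earlier determination of the weakest multifractality that any statistic can detect.

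We borrow several ideas from signal detection. Scanning over intervals is classical [16], and so is the truncated second moment method [17]. Sharp thresholds are known for one interval of changed variance in independent noise [18] and for one interval of changed mean in dependent noise [19]. Power bounds of the form $1-(1-p)e^{-c}$ arise whenever detection depends on a Poisson number of visible events; see [20] for a recent example. A cascade poses a different problem. It acts on all scales at once, and it moves the sampling times of a process with long range correlations.

\bigskip
\noindent{\bf Fractional Brownian motion and multifractal time concepts:}

Let $B_H$ be a standard fbm and $M$ an independent random measure. We observe the returns
\begin{equation}
X_i=Y(i)-Y(i-1),\quad i=1,\dots,n,\qquad Y(t)=\sigma B_H(M[0,t]),
\end{equation}
where $\sigma>0$ and $0<H<1$ are unknown. Under the monofractal hypothesis $M$ is Lebesgue measure. Under the alternative $M$ is one of the following cascades [4,5], with small intermittency $\rho=\rho_n$ and any integral scale $T\ge n$.

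\emph{Log-normal cascade.} $M$ is the mean one exponential of a centred Gaussian field with covariance $\rho\log_+(T/|s-t|)$. We put $\psi(q)=q(q-1)/2$.

\emph{Jump cascade.} Fix a nonzero measure $\nu$ on $(-\infty,0)$ such that
\begin{equation}\label{nu}
\int\min(|x|^\beta,|x|)\,\nu(dx)<\infty\quad\text{for some }1\le\beta<2 .
\end{equation}
Take Poisson points $z=(u,l,x)$ with intensity $\rho\,du\,\mu(dl)\,\nu(dx)$, where $\mu(dl)=l^{-2}1_{\{l<T\}}dl+T^{-1}\delta_T(dl)$. Each point multiplies the density of $M$ by $e^x$ on the \emph{window} $[u-l/2,u+l/2]$. The product is normalized to mean one, and $M$ is its limit as ever smaller $l$ and $|x|$ are included. We put $\psi(q)=\int(e^{qx}-1-q(e^x-1))\,\nu(dx)$. The exponential formula for Poisson processes gives
\begin{equation}\label{second}
\E M(ds)M(dt)=\exp\Big\{\rho\iint(e^x-1)^2(l-|s-t|)_+\,\mu(dl)\nu(dx)\Big\}ds\,dt .
\end{equation}
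The same formula holds for the cascade built from a subset of the values $(l,x)$. Note that $\int(l-s)_+\mu(dl)=\log(T/s)$ for $s\le T$, and $\mu(y,\infty)\le1/y$ with equality for $y<T$.

Both cascades are exactly scale invariant [4]. Restricted to $[0,n]$, the cascade with integral scale $T$ has the law of the cascade with integral scale $n$ times an independent positive factor. It follows that $\E|Y(t+s)-Y(t)|^q\propto s^{\eta(q)}$ for $s\le T$, when the moment is finite, with
\[
\eta(q)=qH-\rho\psi(qH).
\]
The generalized Hurst exponent is $h(q)=\eta(q)/q$, with $h(0)=\eta'(0+)$. We measure multifractality by $\Delta=h(0)-h(2)$. For the log-normal cascade $\Delta=\rho H^2$. For a jump cascade
\begin{equation}\label{Delta}
\Delta=\rho\int K(x)\,\nu(dx),\qquad K(x)=\phi(e^{2Hx}),\qquad \phi(v)=\tfrac12(v-1-\log v).
\end{equation}
Here $\phi(v)$ is the Kullback--Leibler divergence of $N(0,v)$ from $N(0,1)$. This is why $\Delta$ turns out to be the right measure.

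Log-Poisson cascades correspond to a point mass $\nu$. The choice $\nu(dx)=|x|^{-1-\alpha}dx$, $1<\alpha<2$, gives the universal multifractal form used in [1,6],
\begin{equation}\label{universal}
\eta(q)=q\eta(1)-\frac{C_1}{\alpha-1}(q^\alpha-q),\qquad \Delta=\frac{2^{\alpha-1}}{\alpha-1}\,C_1 .
\end{equation}
The log-normal cascade is the case $\alpha=2$.

A sequence of tests has \emph{level} $p$ if, for each $H$, the upper limit of its rejection probability under fbm, maximized over $\sigma$, is at most $p$. Its \emph{power} is its rejection probability under the alternative.

\bigskip
\noindent{\bf Local Variance Analysis: Search for multifractal nature}

Let $\Gamma_m(H)$ be the covariance matrix of $m$ consecutive unit increments of $B_H$. Let $V_1$ and $V_2$ be the sample means of $X_i^2$ and $(X_i+X_{i+1})^2$. Put $\hat\sigma^2=V_1$ and $\hat H=\frac12\log_2(V_2/V_1)$, replacing $\hat H$ by $1/2$ if it falls outside $(0,1)$.

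\emph{Scan test.} For each block $J$ of $m\le\log^2n$ consecutive returns compute
\[
\hat v_J=\frac{X_J^{\top}\Gamma_m(\hat H)^{-1}X_J}{m\hat\sigma^2}.
\]
Reject monofractality if for some block
\begin{equation}\label{scan}
\hat v_J<1\quad\text{and}\quad m\,\phi(\hat v_J)>\log n+3\log\log n .
\end{equation}
Otherwise reject with probability $p$. The choice $p=0$ gives a test without randomization.

\emph{Split test.} Let $U_i=X_{i+1}-X_i$, and let $W_1,W_2$ be the means of $U_i^2$ over the two halves of the record. Let $S_H$ be the sum over all integer lags of the squared autocorrelations of $U$ under fbm. These autocorrelations decay at least as fast as $|k|^{2H-4}$, so $S_H$ is finite and continuous in $H$. Reject if
\begin{equation}
|\log(W_1/W_2)|>z_p\sqrt{8S_{\hat H}/n},
\end{equation}
where $P(|\xi|>z_p)=p$ for a standard normal $\xi$.

Neither test depends on the unit of price or needs any parameter of the cascade.

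\bigskip
\noindent{\bf Covariance Analysis: Effect of a change of clock}

Put $a_i=M[i-1,i]$. Given $M$, the vector $X/\sigma$ is $N(0,\Gamma(a))$, where $\Gamma(a)$ is the covariance of the increments of $B_H$ over consecutive intervals of lengths $a_1,\dots,a_n$. We write $\Gamma=\Gamma(\mathbf 1)=\Gamma_n(H)$.

The symbol $\|\cdot\|$ denotes the Euclidean or Hilbert--Schmidt norm, $\|\cdot\|_\op$ the operator norm and $\|\cdot\|_1$ the trace norm. For a matrix $Z$, its \emph{whitened} form is $\Gamma^{-1/2}Z\Gamma^{-1/2}$, and $\wn Z$ is the Hilbert--Schmidt norm of that form. The positive constants $C,\kappa$ depend only on $H$ and $\nu$ and may change from line to line. ``With high probability'' means with probability tending to one.

We use two Gaussian facts. First, the total variation distance satisfies [21]
\begin{equation}\label{tv}
\mathrm{TV}(N(0,\Sigma),N(0,\Sigma'))\le C\|\Sigma^{-1}\|_\op\|\Sigma-\Sigma'\| .
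\end{equation}
Second, let $L_A$ be the density of $N(0,I+A)$ relative to $N(0,I)$. If $\|AA'\|_\op<1$, then under $N(0,I)$
\begin{equation}\label{det}
\E L_AL_{A'}=\det(I-AA')^{-1/2}.
\end{equation}
Indeed, $(I+tA)^{-1}+(I+tA')^{-1}-I=(I+tA)^{-1}(I-t^2AA')(I+tA')^{-1}$ is invertible for $0\le t\le1$. It is therefore positive definite at $t=1$, and the Gaussian integral gives (\ref{det}).

The spectral density of the unit increments of fbm is comparable to $|\theta|^{1-2H}$ on $[-\pi,\pi]$ [22]. Since $v^\top\Gamma_m^{-1}v=\sup_w(2w^\top v-w^\top\Gamma_mw)$, Parseval's identity gives
\begin{equation}\label{fourier}
v^\top\Gamma_m^{-1}v\le C\!\int|\hat v(\theta)|^2|\theta|^{2H-1}d\theta,\qquad
\wn Z^2\le C\!\iint|\hat Z(\theta,\theta')|^2|\theta\theta'|^{2H-1}d\theta\,d\theta' .
\end{equation}
The second bound is the same argument for $\Gamma\otimes\Gamma$. In both, the Fourier transform may be taken of any finitely supported extension to $\mathbb Z$ or $\mathbb Z^2$. We note three consequences.

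(a) The indicator $v$ of $j$ consecutive sites has $\|\Gamma_m^{-1/2}v\|\le Cj^{1-H}$.

(b) The rows of $\Gamma^{-1}$ are bounded in $\ell^{q}$ for $q=2/H$, uniformly in $n$. Indeed, the H\"older and Hausdorff--Young inequalities give $\|\Gamma^{-1/2}v\|\le C\|v\|_{\ell^{q'}}$, with $q'$ conjugate to $q$, and duality gives the claim.

(c) Let $\nabla_1,\nabla_2$ be the backward differences in the two indices. If $Z=\nabla_1\nabla_2P$, the weight in (\ref{fourier}) becomes the bounded weight $|\theta\theta'|^{2H+1}$ applied to $\hat P$. So $\wn Z\le C\|P\|$, and likewise the whitened operator norm of $Z$ is at most $C\|P\|_\op$.

Next we split the covariance by scale. Fix a smooth even function $\chi$ with values in $[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $F_1(t)=-\frac12|t|^{2H}\chi(t)$ and
\[
F_r(t)=-\tfrac12|t|^{2H}\big(\chi(t/r)-\chi(2t/r)\big),\qquad r=2,4,8,\dots
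\]
Extend $a$ by ones outside $\{1,\dots,n\}$ and let $t_i-t_{i-1}=a_i$. Then
\[
\Gamma(a)=\sum_r\Gamma^r(a),\qquad \Gamma^r(a)=\nabla_1\nabla_2P^r(a),\qquad P^r(a)_{ik}=F_r(t_i-t_k).
\]
For $\Lambda\ge2$ let $\mathcal K_\Lambda$ be the convex set $\{a:\ \min a_i\ge1/\Lambda,\ \|a-\mathbf1\|\le\Lambda\}$.

\medskip
\noindent{\bf Lemma 1.} \emph{For $a\in\mathcal K_\Lambda$, the derivative of $\Gamma^r$ in any direction $e\in\mathbb R^n$ satisfies}
\[
\wn{\partial_e\Gamma^r(a)}\le C\Lambda^Cr^{-\kappa}\|e\| .
\]
\emph{Hence, for $a,b\in\mathcal K_\Lambda$,}
\begin{equation}\label{lip}
\wn{\Gamma(a)-\Gamma(b)}\le C\Lambda^C\|a-b\|,\qquad
\sum_{r>R}\wn{\Gamma^r(a)-\Gamma^r(\mathbf1)}\le C\Lambda^CR^{-\kappa}.
\end{equation}

\noindent{\it Proof.} Write $\lesssim$ for inequality up to a factor $C\Lambda^C$. Let $d_i-d_{i-1}=e_i$. The derivative of $P^r$ is $\dot P_{ik}=F_r'(t_i-t_k)(d_i-d_k)$. All matrices in this proof vanish outside a band $|i-k|\lesssim r$. On this band the Cauchy--Schwarz inequality gives
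\begin{equation}\label{band}
|d_i-d_k|^2\lesssim r\|e\|^2,\qquad\sum_{i,k}|d_i-d_k|^2\lesssim r^3\|e\|^2,\qquad \sum_{i,k}e_i^2\lesssim r\|e\|^2 .
\end{equation}
For $r=1$ the diagonal of $\dot P$ is zero and the other arguments have $|t_i-t_k|\ge1/\Lambda$. So $\|\dot P\|\lesssim\|e\|$, and (c) applies. For $r\ge2$ we have $|F_r^{(j)}|\le Cr^{2H-j}$ for $j\le4$.

Let $H\le1/2$. The product rule and (\ref{band}) give
\[
\|\dot P\|+r\|\nabla_1\dot P\|+r\|\nabla_2\dot P\|+r^2\|\nabla_1\nabla_2\dot P\|\lesssim r^{2H+1/2}\|e\| .
\]
Use $|\theta|^{2H+1}\le r^{-2H-1}(1+r^2\theta^2)$ in both variables of the weight in (c). This yields the bound $r^{-1/2}\|e\|$.

Let $H>1/2$. Then
\[
\Gamma^r(a)_{ik}=-a_ia_k\int_0^1\!\!\int_0^1F_r''(\Theta_{ik})\,ds\,ds',\qquad \Theta_{ik}=t_{i-1}+sa_i-t_{k-1}-s'a_k .
\]
For fixed $s,s'$, the derivative of $a_ia_kF_r''(\Theta_{ik})$ is the sum of $a_ie_kF_r''(\Theta_{ik})$ and $a_kZ_{ik}$, where
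\[
Z_{ik}=e_iF_r''(\Theta_{ik})+a_iF_r'''(\Theta_{ik})\,(d_{i-1}+se_i-d_{k-1}-s'e_k).
\]
By (\ref{band}),
\[
\|Z\|+r\|\nabla_2Z\|\lesssim r^{2H-3/2}\|e\|,\qquad \sup_k\sum_iZ_{ik}^2\lesssim r^{4H-4}\|e\|^2 .
\]
The weight in (\ref{fourier}) is now at most $Cr^{1-2H}(1+r^2\theta'^2)$, so $\wn Z\lesssim r^{H-1}\|e\|$. The weight is also bounded, so the matrix with entries $(a_k-1)Z_{ik}$ contributes $\lesssim r^{2H-2}\|a-\mathbf1\|\,\|e\|$. The term $a_ie_kF_r''$ is handled in the same way with the indices exchanged. Thus the lemma holds with $\kappa=\min(\frac12,1-H)$. Integration along a segment gives (\ref{lip}). $\square$

\medskip
Lemma 1 does not give sharp constants. For a single window we need them.

\medskip
\noindent{\bf Lemma 2.} \emph{Let $z=(u,l,x)$ have its window inside $[0,n]$. Let $b_i$ be the integral over $[i-1,i]$ of the function equal to $e^x$ on the window and to $1$ elsewhere, and let $b_*=\min b_i$. Let $I+A_z$ be the whitened form of $\Gamma(b)$, and let $D_z$ be the Kullback--Leibler divergence of $N(0,I+A_z)$ from $N(0,I)$. Then}
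\[
\kappa b_*^{2H}I\preceq I+A_z\preceq CI,\qquad \|A_z\|^2\le CD_z,
\]
\[
D_z\le lK(x)+2H|\log b_*|+C\log(l+2).
\]

\noindent{\it Proof.} Divide the cells into at most five consecutive blocks: the cells left of the window, a partly covered cell, the fully covered cells, a partly covered cell, and the cells to the right. We call the first and last blocks outer and the others inner. The vector $b$ is constant on each block.

Let $B$ be the block diagonal part of $\Gamma$ and let $G=\mathrm{diag}(b_i^H)$, which commutes with $B$. Write
\[
\Gamma=B^{1/2}\Omega B^{1/2},\qquad \Gamma(b)=B^{1/2}G\Omega'GB^{1/2}.
\]
By self-similarity, the diagonal blocks of both $\Omega$ and $\Omega'$ are identities. Hence $\Omega,\Omega'\preceq5I$.

The variance of $\int f\,dB_H$ is proportional to $\int_{\mathbb R}|\hat f(\omega)|^2|\omega|^{1-2H}d\omega$. The Hilbert transform is bounded on $L^2(|\omega|^{s}d\omega)$ for $|s|<1$ [23]. Therefore restricting $f$ to any interval increases this variance by at most a constant factor. This gives $\Omega,\Omega'\succeq\kappa I$, and the bounds on $I+A_z$ follow. The eigenvalues of $I+A_z$ lie in $(0,C]$, where $(v-1)^2\le C\phi(v)$. So $\|A_z\|^2\le CD_z$.

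We now estimate the off-diagonal blocks. Between disjoint intervals the covariance density of $dB_H$ is
\[
H(2H-1)|s-t|^{2H-2}=c_H\int_0^\infty e^{-\lambda|s-t|}\lambda^{1-2H}d\lambda .
\]
So the block of $\Omega'$ joining blocks $J,J'$ that are a time $\ell$ apart equals
\[
c_H\int_0^\infty y_J(\lambda)\,y_{J'}(\lambda)^\top e^{-\lambda\ell}\lambda^{1-2H}d\lambda .
\]
If $J$ has $m$ cells of length $b_J$, then $y_J(\lambda)$ is $b_J^{-H}\Gamma_m^{-1/2}$ applied to the cell integrals of $e^{-\lambda s}$, with $s$ measured from the end of $J$ that faces $J'$.

These integrals form a geometric sequence. It is its first term, which is at most $\min(b_J,1/\lambda)$, times an average of indicators of intervals. The mean number of cells in those intervals is at most $\min(m,1+1/(\lambda b_J))$. By (a) and Jensen's inequality,
\[
\|y_J(\lambda)\|\le C\lambda^{H-1}w_J(\lambda),\qquad w_J(\lambda)=\min\{(\lambda mb_J)^{1-H},\,1,\,(\lambda b_J)^{-H}\}.
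\]
Since $\int w_J\,d\lambda/\lambda\le C+\log m$, every off-diagonal block of $\Omega'$ that involves an inner block has trace norm at most $C\log(l+2)$. The same holds for $\Omega$.

For the two outer blocks only $\ell$ differs between $\Omega$ and $\Omega'$, and both values are at most $l+2$. The difference of these blocks therefore has trace norm at most
\[
C\int_0^\infty\min\{1,\lambda(l+2)\}\min\{1,\lambda^{-H}\}\,\frac{d\lambda}\lambda\le C\log(l+2).
\]

Let $\Omega_0$ be $\Omega$ with all off-diagonal blocks that involve an inner block deleted. Then $\kappa I\preceq\Omega_0\preceq5I$, the matrix $\Omega_0$ commutes with $G$, and both $\Omega$ and $\Omega'$ are within $C\log(l+2)$ of $\Omega_0$ in trace norm. We have $\|G\|_\op\le1$ and
\[
2D_z=\mathrm{tr}(\Omega^{-1}G\Omega'G)-n-\log\det G^2-\log\det\Omega'+\log\det\Omega .
\]
Replacing $\Omega$ and $\Omega'$ by $\Omega_0$ changes this by $O(\log(l+2))$ and leaves $2\sum_i\phi(b_i^{2H})$. The fully covered cells contribute at most $lK(x)$ to $\sum_i\phi(b_i^{2H})$. Each partly covered cell contributes at most $H|\log b_*|$. $\square$

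\medskip
\noindent{\bf Lemma 3.} \emph{Uniformly over $a$ with $\|a-\mathbf1\|\le\log^2n$, with high probability given $a$, we have $|\hat H-H|+|\hat\sigma/\sigma-1|\le n^{-\kappa}$.}

\medskip
\noindent{\it Proof.} Take $\sigma=1$. The conditional means of $V_1$ and $V_2$ are the averages of $a_i^{2H}$ and $(a_i+a_{i+1})^{2H}$. They equal $1$ and $4^H$ up to $n^{-1/2+o(1)}$. When $|i-k|\ge C\log^4n$, the Cauchy--Schwarz inequality shows that cells $i$ and $k$ are at least $|i-k|/2$ apart on the clock $M$. Thus $|\Gamma(a)_{ik}|\le n^{o(1)}(1+|i-k|)^{2H-2}$ for all $i,k$. By Wick's formula $V_1$ and $V_2$ have conditional variances at most $n^{-\min(1,4-4H)+o(1)}$. Chebyshev's inequality finishes the proof. $\square$

\bigskip
\noindent{\bf Analysis and Results:}

We can now state the results. The exponent $H\in(0,1)$ is fixed, and $\sigma>0$ and $T\ge n$ are arbitrary.

\medskip
\noindent{\bf Theorem 1.} \emph{Consider a jump cascade satisfying (\ref{nu}), with $n\Delta/\log n\to c\in[0,\infty)$. Let $0\le p<1$. For every test of level $p$,}
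\begin{equation}\label{envelope}
\limsup_{n\to\infty}\ \text{power}\ \le\ 1-(1-p)e^{-c}.
\end{equation}
\emph{The scan test has level $p$, and its power converges to the right hand side.}

\medskip
\noindent{\bf Theorem 2.} \emph{Consider the log-normal cascade with $n\Delta\to c\in[0,\infty)$. Every test of level $p$ has limiting power at most $p+Cc$, and every test of level $0$ has power tending to $0$. For $0<p<1$ the split test has level $p$, and its power converges to}
\begin{equation}\label{splitpower}
P\Big(|\xi|\sqrt{1+2c\log2/S_H}>z_p\Big),
\end{equation}
\emph{which tends to $1$ as $c\to\infty$.}

\medskip
\noindent{\bf Corollary.} \emph{Let $\Delta\to0$. Tests of level $0$ with power tending to $1$ exist if and only if $n\Delta/\log n\to\infty$ for a jump cascade, and if and only if $n\Delta\to\infty$ for the log-normal cascade.}

\medskip
In the proofs we take $T=n$ and $\sigma=1$. This is allowed because a larger $T$ only multiplies $\sigma$ by an independent factor. The two tests are scale invariant, the total variation bounds below do not depend on $\sigma$, and the level is controlled uniformly in $\sigma$. In both theorems $\rho\le n^{-1}\log n$ up to a constant. The second moment of $M$ gives $\E\|a-\mathbf1\|^2\le Cn\rho\log n$, so Lemma 3 applies with high probability.

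\medskip
\noindent{\bf Proof of Theorem 1.} The idea is that a window can be seen when its information $lK(x)$ exceeds $\log n$, the cost of not knowing its position. By (\ref{Delta}), the expected number of such windows is about $n\Delta/\log n$. The main task is to show that all the other windows together are invisible.

Fix a small $\varepsilon>0$, and then a sufficiently small $\gamma>0$. Constants implied by $O(\gamma)$ do not depend on $\varepsilon$ or $\gamma$.

\medskip
\emph{Step 1. Reduction to isolated windows.} Put $\delta=n^{-\gamma}$. Call a point \emph{marked} if $|x|>\delta$, $l>\delta$ and its window meets $[0,n]$. Let $b(t)\le1$ be the product of the marked factors at $t$, and put $b_i=\int_{i-1}^ib(t)dt$. On $[0,n]$ we have $M(dt)=k_nb(t)M'(dt)$. Here $M'$ is the independent mean one cascade of the points with $|x|\le\delta$ or $l\le\delta$, and the normalizing constant satisfies $0\le\log k_n\le C\rho\delta^{-1}\log n$.

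By (\ref{nu}) and (\ref{second}), the covariance density of $M'$ is nonnegative and at most
\[
\exp\Big\{C\rho\Big[\delta^{2-\beta}\log\frac n{|s-t|}+\log_+\frac\delta{|s-t|}\Big]\Big\}-1 .
\]
Its integral over a cell is at most $C\rho(\delta^{2-\beta}\log n+\delta)$. Hence $\E\|a-b\|^2\le n^{-\gamma(2-\beta)+o(1)}$, and with high probability
\begin{equation}\label{ab}
\|a-b\|\le n^{-\gamma(2-\beta)/3},\qquad \|a-\mathbf1\|\le\log^2n .
\end{equation}

Since $\nu(|x|>\delta)\le C\delta^{-2}$, the expected number of marked points is at most $n^{3\gamma+o(1)}$. With high probability there are at most $n^{4\gamma}$ of them.

By (\ref{nu}), $t\,\nu(|x|>t)\to0$ as $t\to\infty$. So we can choose $\varepsilon_n\to0$ such that $n\rho\,\nu(|x|>\varepsilon_n\log n)\to0$. Call a marked point \emph{irregular} if any of the following holds:
\[
l>n^{3\gamma};\qquad u\notin[\sqrt n,n-\sqrt n];\qquad l>\tfrac12\ \text{and}\ |x|>\varepsilon_n\log n .
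\]
The expected number of irregular points tends to $0$. With high probability, therefore, all marked points are regular and no two of their windows meet the same cell. For a regular point, the quantity $b_*$ of Lemma 2 is at least $\min(\frac12,n^{-\varepsilon_n})=n^{-o(1)}$.

\medskip
\emph{Step 2. The scan test.} Let $v_J$ be $\hat v_J$ computed with the true $\sigma$ and $H$. The spectral density is at least $\kappa|\theta|$, so the least eigenvalue of $\Gamma_m$ is at least $\kappa/m$. The entries of $\Gamma_m$ are locally Lipschitz in $H$, uniformly in the indices. By Lemma 3, with high probability $\hat v_J=(1+O(n^{-\kappa}))v_J$ for all blocks with $m\le\log^2n$. The function $\phi(v)1_{\{v<1\}}$ is Lipschitz in $\log v$. So the statistic in (\ref{scan}) changes only by $o(1)$ when $v_J$ replaces $\hat v_J$.

Under fbm, $mv_J$ is chi-squared with $m$ degrees of freedom, and Chernoff's bound gives $P(v_J<1,\ m\phi(v_J)>t)\le e^{-t}$. There are at most $n\log^2n$ blocks. Hence (\ref{scan}) has probability tending to $0$, and the test has level $p$.

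Under the alternative, consider the points with
\[
u\in[\sqrt n,n-\sqrt n],\qquad \varepsilon\le|x|\le1/\varepsilon,\qquad 1+\varepsilon\le lK(x)/\log n\le1/\varepsilon .
\]
Their number is Poisson. Its mean converges to a limit $c_\varepsilon$, and $c_\varepsilon\to c$ as $\varepsilon\to0$ by (\ref{Delta}).

Suppose there is such a point, and let $J$ be its block of $m\ge l-2$ fully covered cells. Then $m$ is of order $\log n$, and with high probability $b_i=e^x$ on $J$. By (\ref{ab}), and Lemma 1 applied to this block, the conditional covariance of $X_J$ lies between $(1\pm o(1))e^{2Hx}\Gamma_m$. Thus $v_J-e^{2Hx}\to0$ in probability, and with high probability $m\phi(v_J)\ge(1+\varepsilon/2)\log n$. So (\ref{scan}) holds. Letting $\varepsilon\to0$, the lower limit of the power is at least $1-(1-p)e^{-c}$.

It remains to prove (\ref{envelope}).

\medskip
\emph{Step 3. Quiet windows are almost orthogonal.} Call a regular point \emph{loud} if $lK(x)>(1-\varepsilon)\log n$ and \emph{quiet} otherwise. The expected number of loud points is at most
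\begin{equation}\label{loud}
n\rho\int\frac{K(x)}{(1-\varepsilon)\log n}\,\nu(dx)\ \longrightarrow\ \frac c{1-\varepsilon}.
\end{equation}
Given their number $N\le n^{4\gamma}$, the quiet points $z_1,\dots,z_N$ are independent and identically distributed. Their centres are uniform on $[\sqrt n,n-\sqrt n]$ and independent of $(l,x)$. For small $\gamma$, Lemma 2 gives for every quiet point
\begin{equation}\label{quiet}
n^{-o(1)}I\preceq I+A_z\preceq CI,\qquad\|A_z\|^2\le C\log n,\qquad D_z\le(1-\tfrac34\varepsilon)\log n .
\end{equation}

Put $\tau=n^{-20\gamma}$. Take any family of at most $n^{4\gamma}$ quiet windows, no two of which meet the same cell. Its vector $b$ lies in $\mathcal K_{n^{4\gamma}}$, and $\sum_i(1-b_i)\le n^{7\gamma}$. By (\ref{lip}) we can fix a dyadic $R=n^{O(\gamma)}$, with $R\ge n^{8\gamma}$, such that
\[
\sum_{r>R}\wn{\Gamma^r(b)-\Gamma^r(\mathbf1)}\le\tau^2
\]
for every such family.

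The entries of $\sum_{r\le R}P^r(b)$ are $O(R^2)$. They vanish for $|i-k|>3R$ and depend only on the cells between $k$ and $i$. Therefore, when the centres are more than $4R$ apart, the perturbation $\sum_{r\le R}(\Gamma^r(b)-\Gamma^r(\mathbf1))$ is exactly the sum of the perturbations due to the separate windows. The perturbation due to one window $z$ is supported on $J_z\times J_z$, where $J_z$ is the set of indices within $4R$ of its centre. Its whitened form $\tilde A_z$ satisfies $\|A_z-\tilde A_z\|\le\tau^2$.

Call a pair $z,z'$ \emph{good} if the centres are more than $4R$ apart and $\|A_zA_{z'}\|_1\le\tau$. The columns of $\Gamma^{-1/2}$ have bounded length by (a). Expanding $\tilde A_z\tilde A_{z'}$ in rank one matrices and using (\ref{quiet}), we get
\[
\|A_zA_{z'}\|_1\le CR^8\max_{j\in J_z,\,k\in J_{z'}}|(\Gamma^{-1})_{jk}|+C\tau^2\sqrt{\log n}.
\]
By (b), each row of $\Gamma^{-1}$ has only $n^{O(\gamma)}$ entries of modulus above $\tau^2R^{-8}$. Since the centre of $z'$ is uniform,
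\begin{equation}\label{bad}
P(z,z'\text{ is not good})\le n^{-1+O(\gamma)} .
\end{equation}

Write $A_j=A_{z_j}$. Let $\Sigma_j$ be the whitened covariance produced by the windows $z_j,\dots,z_N$, with $\Sigma_{N+1}=I$. When all pairs are good,
\begin{equation}\label{add}
\Big\|\Sigma_j-I-\sum_{k\ge j}A_k\Big\|\le\tau,\qquad \Sigma_j\succeq n^{-o(1)}I .
\end{equation}
The first bound follows from the additivity above, as $(N+1)\tau^2\le\tau$.

For the second, let $A_k^-$ be the negative part of $A_k$. The matrix $\sum_{k\ge j}A_k^-$ has the same operator norm as the block Gram matrix with blocks $(A_k^-)^{1/2}(A_{k'}^-)^{1/2}$. An off-diagonal block has norm at most $\|A_k^-A_{k'}^-\|_\op^{1/2}\le\|A_kA_{k'}\|_\op^{1/2}\le\sqrt\tau$. So $\|\sum_{k\ge j}A_k^-\|_\op\le\max_k\|A_k^-\|_\op+N\sqrt\tau$. Now use (\ref{quiet}) and $N\sqrt\tau\le n^{-6\gamma}$.

\medskip
\emph{Step 4. One quiet window is invisible.} Let $L_z=L_{A_z}$ and let $\lambda_j$ be the eigenvalues of $A_z$. Under $N(0,I+A_z)$, the variable $\log L_z$ has the law of $D_z+\frac12\sum_j\lambda_j(\xi_j^2-1)$ with independent standard normal $\xi_j$. By (\ref{quiet}) and Bernstein's inequality, it exceeds $(1-\varepsilon/2)\log n$ with probability at most $\pi_n=n^{-\kappa\varepsilon^2}$.

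Let $\bar L$ be the average of $L_z$ over a random quiet point, and let $\tilde L$ be the average of $L_z1_{\{L_z\le n^{1-\varepsilon/2}\}}$. Under $N(0,I)$ we have $\E(\bar L-\tilde L)\le\pi_n$. In $\E\tilde L^2$, a good pair contributes at most $1+C\tau$ by (\ref{det}). Any other pair contributes at most $n^{1-\varepsilon/2}$ because of the truncation. By (\ref{bad}), for small $\gamma$,
\begin{equation}\label{one}
\E|\bar L-1|\le\pi_n+\big(C\tau+n^{-\varepsilon/2+O(\gamma)}+2\pi_n\big)^{1/2}\le C\sqrt\tau .
\end{equation}

\medskip
\emph{Step 5. All quiet windows together are invisible.} Let $Q_j$ be the average of $N(0,\Sigma_j)$ over $z_j,\dots,z_N$. Let $\Pi$ be the Markov kernel that multiplies a vector by $(I+A_z)^{1/2}$ for a fresh quiet point $z$. By (\ref{one}), $\Pi$ moves $N(0,I)$ by at most $C\sqrt\tau$ in total variation.

Put $G_j=(I+A_j)^{1/2}$. Then $G_j-I=(G_j+I)^{-1}A_j$ and $\|G_j\|_\op\le C$. When all pairs are good, it follows that $\|G_jA_kG_j-A_k\|\le C\tau$ for $k>j$. With (\ref{add}) this gives $\|G_j\Sigma_{j+1}G_j-\Sigma_j\|\le CN\tau$. By (\ref{tv}) and (\ref{bad}),
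\[
\mathrm{TV}(Q_j,\Pi Q_{j+1})\le n^{o(1)}N\tau+N^2n^{-1+O(\gamma)} .
\]
A Markov kernel cannot increase total variation distance. Iterating from $Q_{N+1}=N(0,I)$, we obtain
\begin{equation}\label{all}
\mathrm{TV}(Q_1,N(0,I))\le N\big(n^{o(1)}N\tau+N^2n^{-1+O(\gamma)}+C\sqrt\tau\big)\to0,
\end{equation}
uniformly in $N\le n^{4\gamma}$.

\medskip
\emph{Step 6. The power bound.} Let $\mathcal E$ be the event that there is no irregular point and no loud point. By (\ref{loud}), $\liminf P(\mathcal E)\ge e^{-c/(1-\varepsilon)}$. Conditioning on $\mathcal E$ does not change the law of the quiet points, and events of high probability remain so.

On $\mathcal E$, the whitened form of $\Gamma(b)$ is $\Sigma_1$. By (\ref{ab}), with high probability both $a$ and $b$ lie in $\mathcal K_\Lambda$ with $\Lambda=n^{o(1)}$. So (\ref{tv}), (\ref{lip}) and (\ref{add}) give
\[
\mathrm{TV}\big(N(0,\Gamma(a)),N(0,\Gamma(b))\big)\le n^{-\gamma(2-\beta)/3+o(1)}.
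\]
Together with (\ref{all}), this shows that the law of $X$ given $\mathcal E$ is within $o(1)$ of $N(0,\Gamma)$. A test of level $p$ therefore has power at most $1-P(\mathcal E)+pP(\mathcal E)+o(1)$. Letting $\varepsilon\to0$ proves (\ref{envelope}). $\square$

\medskip
\noindent{\bf Proof of Theorem 2.} Now $n\rho\to c/H^2$.

\medskip
\emph{Step 1. Linearization.} Let $g_i$ be the integral of the Gaussian field over the $i$th cell, and put $k(s,t)=\log(n/|s-t|)$. Gaussian integration by parts gives
\[
\E(a_i-1-g_i)^2=\iint_{[i-1,i]^2}(e^{\rho k}-1-\rho k)\,ds\,dt\le C\rho^2\log^2n .
\]
So $\|a-\mathbf1-g\|\le n^{-2/5}$ with high probability. Since $\E g_i^2\le C\rho\log n$, the event
\[
\mathcal G=\{\|g\|\le\log n,\ \ \|g\|_\infty\le n^{-2/5}\}
\]
also has high probability.

Let $A(g)$ be the whitened form of $\partial_g\Gamma(\mathbf1)$. It is linear in $g$, and $\|A(g)\|\le C\|g\|$ by Lemma 1. We claim that on $\mathcal G$, for large $n$,
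\begin{equation}\label{lin}
\|A(g)\|_\op\le n^{-\kappa},\qquad \wn{\Gamma(\mathbf1+g)-\Gamma-\partial_g\Gamma(\mathbf1)}\le n^{-\kappa}.
\end{equation}
By Lemma 1, the scales $r>n^{1/10}$ contribute at most $n^{-\kappa}$ to both quantities.

For a smaller scale, the absolute row sums of $\partial_gP^r(\mathbf1)$ are at most $Cr^{2H+1}\|g\|_\infty$. The second order Taylor remainder of $P^r$ has entries at most $Cr^{2H-2}(d_i-d_k)^2$ on the band $|i-k|\le4r$, where $d$ is the partial sum of $g$. By (\ref{band}) its norm is at most $Cr^{2H+1/2}\|g\|_\infty\|g\|$. Applying (c) and summing over $r\le n^{1/10}$ proves (\ref{lin}).

By (\ref{lip}) and (\ref{lin}), with high probability the whitened form of $\Gamma(a)$ is within $n^{-\kappa}$ of $I+A(g)$ in Hilbert--Schmidt norm. By (\ref{tv}) we may replace the law of $\Gamma^{-1/2}X$ by the average of $N(0,I+A(g))$ over $\mathcal G$, with an error $o(1)$.

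\medskip
\emph{Step 2. The power bound.} Let $g'$ be an independent copy of $g$. If both are in $\mathcal G$, then $\|A(g)A(g')\|=o(1)$, and (\ref{det}) gives
\[
\E L_{A(g)}L_{A(g')}=(1+o(1))\exp\big(\tfrac12\mathrm{tr}\,A(g)A(g')\big).
\]
Here $\mathrm{tr}\,A(g)A(g')=g^\top Qg'$ for a matrix $Q$ with $0\preceq Q\preceq CI$. The covariance matrix of $g$ has Hilbert--Schmidt norm at most $\rho\|k\|_{L^2([0,n]^2)}\le Cn\rho$. After diagonalization we therefore have
\[
g^\top Qg'=\sum_js_j\xi_j\xi_j',\qquad s_j\ge0,\qquad\sum_js_j^2\le C(n\rho)^2,
\]
with independent standard normal $\xi_j,\xi_j'$.

If $c$ is small, all $s_j\le1$. The second moment of the mixture likelihood ratio is then at most
\[
(1+o(1))\prod_j(1-s_j^2/4)^{-1/2}\le1+Cc^2+o(1).
\]
This gives the bound $p+Cc$ on the power. For other $c$ that bound is trivial once $C$ is large.

For any finite $c$, restrict the mixture further to the event that $|\xi_j|\le\zeta$ for every $j$ with $s_j>1$. The number of these $j$ is bounded, so the discarded probability is small when $\zeta$ is large. For fixed $\zeta$, the second moment of the restricted likelihood ratio stays bounded. By the Cauchy--Schwarz inequality, an event whose probability under fbm tends to $0$ also has probability tending to $0$ under the restricted mixture. Letting $\zeta\to\infty$ proves the claim about level $0$.

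\medskip
\emph{Step 3. The split test.} We have
\[
\E(U_i^2\mid M)=2a_i^{2H}+2a_{i+1}^{2H}-(a_i+a_{i+1})^{2H}.
\]
Expand about $a=\mathbf1$, and let $\bar g_1,\bar g_2$ be the means of $g$ over the two halves. With high probability,
\[
\E(W_j\mid M)=(4-4^H)\big(1+2H\bar g_j+o(n^{-1/2})\big).
\]

Under fbm the covariance matrix of $U$ has bounded operator norm, because its spectral density is $O(|\theta|^{3-2H})$. By Step 1, conditioning on $M$ changes this matrix by $o(1)$ in operator norm. Given $M$, the difference $W_1-W_2$ is thus a Gaussian quadratic form with eigenvalues $O(1/n)$ and variance $(4-4^H)^2(8S_H+o(1))/n$. By Lyapunov's theorem it is conditionally asymptotically normal.

The mean of $-\log|s-t|$ is $3/2$ over one unit interval and $3/2-2\log2$ over two adjacent unit intervals. So $\bar g_1-\bar g_2$ is Gaussian with variance $(4\log2+o(1))\rho$. Combining the two sources of fluctuation,
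\[
\sqrt n\,\log(W_1/W_2)\ \Longrightarrow\ N(0,\ 8S_H+16c\log2).
\]
Lemma 3 gives $S_{\hat H}\to S_H$ in probability. This proves (\ref{splitpower}), and the case $\rho=0$ gives the level. $\square$

\medskip
\noindent{\bf Proof of the Corollary.} If the relevant ratio stays bounded along a subsequence, the theorems show that the power of a test of level $0$ cannot tend to $1$.

Conversely, suppose the ratio tends to infinity and fix $c>0$. Keep only the first $n'\le n$ returns, where $n'\to\infty$ is chosen so that $n'\Delta/\log n'\to c$ for a jump cascade and $n'\Delta\to c$ for the log-normal cascade. The theorems apply, since $T\ge n'$. Use the scan test with $p=0$ in the first case and the split test in the second. A diagonal argument, with $c\to\infty$ slowly and $z_p\to\infty$ more slowly still, gives level $0$ and power tending to $1$. $\square$

\bigskip
\noindent{\bf Conclusions:}

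We have found the resolution with which $n$ returns can support the statement that an index is monofractal. In the universal family (\ref{universal}), the smallest detectable $C_1$ is of order $(\log n)/n$ for $1<\alpha<2$ and of order $1/n$ for $\alpha=2$. For jump cascades the best power depends on the model only through $n\Delta/\log n$, whatever the Hurst exponent and the jump law. The evidence lies in different places in the two cases. A weak jump cascade shows itself by a few calm spells of about $\log n$ days. A weak log-normal cascade shows itself by slow changes of variance across the whole record.

For a record as long as the BSE series of [1], $(\log n)/n\approx0.022$ and $1/n\approx0.004$. The limit formula (\ref{envelope}) gives $90\%$ power at the $5\%$ level only when $c\ge\log9.5\approx2.25$, which at this length means $\Delta$ of about $0.05$. The theorems are asymptotic, so these figures indicate orders of magnitude only. They suggest reading the monofractal finding of [1] as a bound on $\Delta$, which no method applied to that record could make arbitrarily small.

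We have not treated $\alpha\le1$, where $h(0)$ is infinite, nor upward jumps or an unknown drift. For the log-normal cascade we have found the exact order of the threshold but not the best power on it. A rejection by either test excludes fbm without proving that the cause is a cascade. It would be interesting to apply the two tests to long and intraday records of the BSE Index.

\bigskip
\noindent{\bf References:}
\begin{enumerate}
\item A. Razdan, Scaling in the Bombay Stock Exchange Index, arXiv preprint (2001); Pramana 58 (2002) 537.
\item B.B. Mandelbrot, A. Fisher, L. Calvet, Cowles Foundation Discussion Paper 1164 (1997).
\item E. Bacry, J. Delour, J.F. Muzy, Phys. Rev. E 64 (2001) 026103.
\item E. Bacry, J.F. Muzy, Commun. Math. Phys. 236 (2003) 449.
\item J. Barral, B.B. Mandelbrot, Probab. Theory Relat. Fields 124 (2002) 409.
\item F. Schmitt, D. Schertzer, S. Lovejoy, Int. J. Theor. Appl. Fin. 3 (2000) 361.
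\item J.P. Bouchaud, M. Potters, M. Meyer, Eur. Phys. J. B 13 (2000) 595.
\item D. Grech, G. Pamu{\l}a, arXiv:1108.1951.
\item H. Wendt, P. Abry, IEEE Trans. Signal Process. 55 (2007) 4811.
\item J. Goddard, E. Onali, arXiv:1601.00903.
\item Z.Q. Jiang, W.J. Xie, W.X. Zhou, D. Sornette, Rep. Prog. Phys. 82 (2019) 125901.
\item L. Duvernet, C.Y. Robert, M. Rosenbaum, Electron. J. Stat. 4 (2010) 1300.
\item C. Lude\~na, P. Soulier, Bernoulli 20 (2014) 334.
\item E. Bacry, A. Kozhemyak, J.F. Muzy, Quant. Finance 13 (2013) 795.
\item O. Zarhali, E. Bacry, J.F. Muzy, arXiv:2609.09405.
\item E. Arias-Castro, D.L. Donoho, X. Huo, IEEE Trans. Inf. Theory 51 (2005) 2402.
\item Yu.I. Ingster, I.A. Suslina, Nonparametric Goodness-of-Fit Testing Under Gaussian Models (Springer, New York, 2003).
\item F. Enikeeva, A. Munk, F. Werner, arXiv:1504.07390.
\item F. Enikeeva, A. Munk, M. Pohlmann, F. Werner, arXiv:1906.08017.
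\item E. Boguslavskaya, arXiv:2612.50788.
\item L. Devroye, A. Mehrabian, T. Reddad, arXiv:1810.08693.
\item G. Samorodnitsky, M.S. Taqqu, Stable Non-Gaussian Random Processes (Chapman and Hall, New York, 1994), Section 7.2.
\item R. Hunt, B. Muckenhoupt, R. Wheeden, Trans. Amer. Math. Soc. 176 (1973) 227.
\end{enumerate}

\end{document}
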